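# Buying on a Budget with Posted Prices: The Optimal Regret of Dynamic Procurement

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer with budget $B$ makes take-it-or-leave-it offers to $T$ sellers whose costs follow an unknown distribution, and wants to buy as many items as possible. To our knowledge, the best regret bound for this *dynamic procurement* problem has been $\tilde O(T/B^{1/4})$, from the paper that introduced bandits with knapsacks, and its optimality was open.

We show that the optimal regret is $\Theta(\mathrm{OPT}^{2/3})$, where $\mathrm{OPT}\le T$ is the number of items that an informed buyer can obtain. The upper bound has no logarithmic factors and no further dependence on $B$ or $T$. Our mechanism never overspends, needs no estimate of $\mathrm{OPT}$, and also works when a fixed list of sellers arrives in random order.

With $m$ observable seller types, the optimal regret is $\Theta(m^{1/3}\mathrm{OPT}^{2/3})$. Against any finite class $\Pi$ of contextual pricing policies, we obtain $O((1+\ln|\Pi|)^{1/3}\mathrm{OPT}^{2/3})$ without assuming continuity of supply. The analogous result for selling $k$ items improves the known contextual bound from $\tilde O(T^{3/5}k^{1/5})$ to $O((1+\ln|\Pi|)^{1/3}k^{2/3})$ and removes its Lipschitz assumption.

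## 1 Introduction

Organizations often have a fixed sum to spend on many small purchases. Posted prices are a convenient way to spend it: each seller only has to say yes or no, and can gain nothing by pretending. But the buyer must learn what to offer while she spends. An offer that is too low wastes a seller, and one that is too high wastes money.

For *selling* a limited stock, the cost of this learning is known up to logarithmic factors [6, 8]. For *buying*, it is not. Slivkins and Vaughan [18, §4.2] single out the basic procurement model and note that it is unclear whether the known guarantees are optimal. We answer the following question.

> How many purchases must a buyer on a budget give up because she does not know the supply curve?

Two examples show the range of the model.

1. A requester on a crowdsourcing platform offers a fee for a task to each arriving worker. She wants as many tasks completed as her budget allows.
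2. A survey firm pays participants for their records. Its offer may depend on a participant's public profile, which can be correlated with the participant's cost in any way.

### From the horizon to the optimum

Badanidiyuru, Kleinberg and Slivkins [8] obtain regret $\tilde O(T/B^{1/4})$ against the optimal dynamic policy, for costs in $[0,1]$ and $B\le T$. This bound is never below $T^{3/4}$. It is vacuous when the budget is constant, or more generally when $\mathrm{OPT}\le T/B^{1/4}$. Their list of open questions [8, §1.4] notes that problem-specific lower bounds are known only for ordinary bandits and for selling. It also notes that no general way of controlling price discretization is known in the contextual setting, even with one resource.

**Main Result 1 (Informal).** *There is a posted-price mechanism that knows only $B$ and $T$, never spends more than $B$, and buys*
$$\mathrm{OPT}-O(\mathrm{OPT}^{2/3})$$
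*items in expectation. No mechanism can improve the error term by more than a constant factor.*

In particular, for costs in $[0,1]$ and any $0<B\le T/6$, the minimax regret is $\Theta(T^{2/3})$. The table compares our bounds with earlier ones. Here $L=1+\ln|\Pi|$.

| Problem | Earlier bound | This paper |
|---|---|---|
| Buying | $\tilde O(T/B^{1/4})$ [8] | $\Theta(\mathrm{OPT}^{2/3})$ |
| Buying, $m$ seller types | | $\Theta(m^{1/3}\mathrm{OPT}^{2/3})$ |
| Buying, policy class $\Pi$ | discretization open [8] | $O(L^{1/3}\mathrm{OPT}^{2/3})$ |
| Selling $k$ items | $\tilde O(k^{2/3})$ [6, 8] | $O(k^{2/3})$ |
| Selling $k$ items, policy class $\Pi$ | $\tilde O(T^{3/5}k^{1/5}L^{1/5})$, Lipschitz demand [9] | $O(L^{1/3}k^{2/3})$, any demand |

### Overview of Techniques

We draw prices at random and pass importance-weighted outcomes to a no-regret learner, while a Lagrange multiplier paces the spending. This architecture is standard. The difficulty is that the relevant price level $B/\mathrm{OPT}$ is unknown and may be tiny, while the best strategy may also use prices far above that level.

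Section 3 gives the learning tools. We need a bandit guarantee whose error is proportional to the gains available, because an error that grows with the number of rounds would be too large.

Section 4 solves the problem when $\mathrm{OPT}$ is roughly known. The sign of an offer's Lagrangian gain depends only on the price and the multiplier. The mechanism can therefore cancel every unprofitable offer before making it, which keeps all gains in $[0,1]$ however large the prices are. Cancellation also lets us round prices one seller at a time, without constructing a rounded policy that meets the budget. This is why no continuity is needed.

Section 5 removes the knowledge of $\mathrm{OPT}$. We test decreasing guesses, and accept a guess only once its test has bought enough to cover the regret that the guess can cause. An overestimate is then harmless. Section 6 gives the lower bound.

### Related Work

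Badanidiyuru, Kleinberg and Singer [7] introduced dynamic procurement and gave constant-factor approximations. Singla and Krause [17] proved instance-dependent bounds against the best fixed price. Bandits with knapsacks [8] is the closest earlier work. We use its linear programming benchmark, and our price grid is a variant of its hyperbolic mesh. The contextual model is from [9], with an efficient algorithm for finitely many actions in [3]. The exponent $2/3$ for selling goes back to Kleinberg and Leighton [16], and our lower bound adapts their method of perturbing a flat revenue curve.

Playing a bandit learner against a dual learner is due to Immorlica et al. [15]. Our treatment of the stopping time follows [11, 12]. Our learners are EXP4 [5] and the square-root form of INF [4]. Abernethy et al. [1] combine random posted prices with importance-weighted Follow-the-Regularized-Leader to purchase data on a budget, and we use the same combination. Estimating the scale of the optimum in a preliminary phase appears in [3]. The comparison of random order with independent sampling is in the style of [2].

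**Other related work.** Balkanski and Hartline [10] study posted-price procurement with known distributions. Charalampopoulos, Fotakis and Tolias [13] study its competitive ratio in random order, for more general valuations. Hu et al. [14] obtain $\tilde O(T^{2/3})$ regret for budgeted first-price bidding with binary feedback, when the parameters other than the horizon are fixed.

## 2 Procurement with Posted Prices

A *seller* is a pair $(x,s)$. Here $x\in\mathcal X$ is a public context and $s:[0,\infty)\to[0,1]$ is a private nondecreasing supply function. The mechanism knows $B>0$ and $T$. In each round $t=1,\dots,T$:

1. Seller $(x_t,s_t)$ arrives and the mechanism sees $x_t$.
2. The mechanism posts a price $p_t\ge0$ or passes.
3. If it posted a price, it observes and gains the value $s_t(p_t)$, and pays $p_ts_t(p_t)$.

Total payments must be at most $B$ with probability one.

The classical problem has a single context and *unit-supply* sellers, $s(p)=\mathbf 1[p\ge c]$ for a private cost $c$. An item with public value $v\le1$ is modeled by $s(p)=v\mathbf 1[pv\ge c]$, where $p$ is the price per unit of value. Prices need not be bounded. If unit-supply costs lie in $[0,1]$, our mechanism can post $\min\{p,1\}$ while keeping its accounts as though it had posted $p$.

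We allow two arrival models. In the *i.i.d. model*, sellers are drawn independently from an unknown distribution $\mathcal D$. In the *random-order model*, a fixed unknown list of $T$ sellers is uniformly permuted, and $\mathcal D$ is uniform on the list.

**Policies and the benchmark.** A *policy* is a map $\pi:\mathcal X\to[0,\infty)$. The mechanism is given a class $\Pi$ of one of two kinds, each with a complexity $L\ge1$.

- *Typed:* $\mathcal X=\{1,\dots,m\}$, $\Pi$ contains all policies, and $L=m$. The classical problem has $m=1$.
- *Finite:* $\mathcal X$ is arbitrary, $\Pi$ is finite, and $L=1+\ln|\Pi|$.

A *lottery* is a finitely supported family of weights $w_\pi\ge0$ with $\sum_{\pi\in\Pi}w_\pi\le1$. Its *value* is $T\sum_\pi w_\pi\,\mathbb E_{\mathcal D}[s(\pi(x))]$. It is *feasible* if
$$T\sum_\pi w_\pi\,\mathbb E_{\mathcal D}[\pi(x)s(\pi(x))]\le B .$$
Let $\mathrm{OPT}\le T$ be the supremum of the values of feasible lotteries.

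In the i.i.d. model, the *optimal dynamic policy* knows $\mathcal D$, respects the budget, and before each round adaptively chooses a member of $\Pi$ or passes. Its average choice gives a feasible lottery, so its value is at most $\mathrm{OPT}$. We prove upper bounds against $\mathrm{OPT}$ and lower bounds against the optimal dynamic policy. Throughout, we write
$$R(N)=L^{1/3}N^{2/3}.$$

## 3 Tools from Online Learning

### 3.1 An Importance-Weighted Learner

There are $K\ge2$ arms and a set of *experts* $e:\mathcal X\to[K]$. In the typed case every such map is an expert. In the finite case there are at most $|\Pi|$ experts.

After seeing $x_t$, the learner forms a distribution $P_t$ on the arms and draws $J_t$ from
$$q_t(j)=(1-1/K)P_t(j)+1/K^2 .$$
It observes a gain $g_t(J_t)\in[0,1]$ and records the estimates $\hat g_t(j)=\mathbf 1[J_t=j]\,g_t(j)/q_t(j)$. The distribution $P_t$ is chosen as follows.

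- *Finite case.* $P_t$ is the law of $e(x_t)$ when $e$ is drawn with probability proportional to $\exp\big(\eta\sum_{i<t}\hat g_i(e(x_i))\big)$, where $\eta=K^{-2}$.
- *Typed case.* $P_t$ maximizes $\eta\sum_{i<t:\,x_i=x_t}\langle P,\hat g_i\rangle+2\sum_j\sqrt{P(j)}$ over the simplex, where $\eta=\frac12K^{-3/2}$.

**Lemma 3.1.** *On every sample path, for every $n$ and every expert $e$,*
$$\sum_{t\le n}g_t(J_t)\ \ge\ \Big(1-\frac2K\Big)\sum_{t\le n}\hat g_t(e(x_t))-4K^2L .$$

The proof, in Appendix A, charges the usual second-order term to the gains collected by exploration.

### 3.2 Pacing

The multiplier is updated by online gradient ascent [19].

**Lemma 3.2.** *Let $\alpha>0$ and $\mu_1=0$, and let $\mu_{t+1}$ be the projection of $\mu_t+\alpha d_t$ onto $[0,1]$. For any reals $d_1,\dots,d_n$,*
$$\sum_{t\le n}\mu_td_t\ \ge\ \max\Big\{0,\sum_{t\le n}d_t\Big\}-\frac1{2\alpha}-\frac\alpha2\sum_{t\le n}d_t^2 .$$

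*Proof.* For $\mu\in\{0,1\}$ we have $(\mu_{t+1}-\mu)^2\le(\mu_t-\mu)^2+2\alpha d_t(\mu_t-\mu)+\alpha^2d_t^2$. Sum over $t$ and rearrange. ∎

## 4 Regret Minimization at a Known Scale

### 4.1 Problem Definition

We first solve an auxiliary problem that covers both buying and selling. Fix a *guess* $N$ with $8L\le N\le T$, and put
$$\beta=N/T,\qquad K=\lceil(N/L)^{1/3}\rceil .$$
There are $n\le T$ rounds, a budget $n\beta$, and $K$ arms with known *rates* $u_1,\dots,u_K\in(0,K]$. Round $t$ has a context $x_t$ and a hidden reward vector $r_t\in[0,1]^K$. Playing arm $j$ earns $r_t(j)$ and costs $u_jr_t(j)$.

For $\mu\in[0,1]$, define the *clipped gain*
$$g^\mu_t(j)=(1-\mu u_j)_+\,r_t(j)\in[0,1].$$

### 4.2 Mechanism and Guarantee

**Mechanism 1 (known scale).** Set $\mu_1=0$ and $\alpha=(2KN)^{-1/2}$. For $t=1,\dots,n$:

1. If the remaining budget is less than $K$, stop.
2. Draw $J_t$ from the learner of Section 3.1.
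3. If $\mu_tu_{J_t}<1$, play $J_t$, and let $v_t$ be the reward and $y_t$ the cost. Otherwise pass, and let $v_t=y_t=0$.
4. Give the learner the gain $v_t-\mu_ty_t$, which equals $g_t^{\mu_t}(J_t)$.
5. Update $\mu_t$ as in Lemma 3.2, with $d_t=y_t-\beta$.

A round costs at most $K$, so the budget is respected. Let $\mathcal F_t$ be the $\sigma$-field generated by all arrivals and coin tosses before round $t$.

**Theorem 4.1.** *Let $\omega\in[0,\beta]$, let $w_e\ge0$ be weights on the experts with sum at most $1$, and let $\delta_t\ge0$ be $\mathcal F_t$-measurable. Suppose that for every $t$ and every $\mathcal F_t$-measurable $\mu\in[0,1]$,*
$$\mathbb E\Big[\sum_ew_e\,g_t^\mu(e(x_t))\ \Big|\ \mathcal F_t\Big]\ \ge\ \omega-\delta_t-\mu\beta-\frac{4\beta}K. \tag{1}$$
*Then Mechanism 1 has expected reward at least $n\omega-\mathbb E\sum_t\delta_t-18R(N)$.*

*Proof idea.* By (1), the learner earns clipped gain about $\omega-\mu_t\beta$ in each round. Its reward exceeds its gain by $\mu_ty_t$. Lemma 3.2 shows that $\sum_t\mu_t(y_t-\beta)$ is nearly nonnegative, and that it makes up for the missing rounds if the money runs out early. See Appendix B.1.

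### 4.3 Choosing the Prices

For procurement, we measure money in units of $B/N$ and take
$$u_j=\frac{j}{K+1-j},\qquad r_t(j)=s_t(u_jB/N),\qquad j=1,\dots,K .$$
Playing arm $j$ means posting the price $u_jB/N$. The grid is uniform in $u/(1+u)$, so it is fine at low prices and coarse at high ones.

Let $j(u)$ be the least $j$ with $u_j\ge u$, and let $j(u)=K$ if $u>K$. To a policy $\pi$ we associate the expert $x\mapsto j(\pi(x)N/B)$.

**Lemma 4.2.** *Let $f:[0,\infty)\to[0,1]$ be nondecreasing, $u\ge0$, $\mu\in[0,1]$ and $j=j(u)$. Then*
$$(1-\mu u_j)_+f(u_j)\ \ge\ \Big(1-\mu u-\frac{2(1+u)}K\Big)f(u).$$

*Proof.* If $u>K$ or $\mu u\ge1$, the right side is at most zero. Otherwise let $u'=\min\{u_j,1/\mu\}\ge u$, where $1/0=\infty$. Then $(1-\mu u_j)_+=1-\mu u'$ and $f(u_j)\ge f(u)$. Moreover,
$$\mu(u'-u)=\mu(1+u')(1+u)\Big(\frac{u'}{1+u'}-\frac u{1+u}\Big)\le\frac{2(1+u)}K,$$
because $\mu(1+u')\le2$ and the last bracket is at most $1/(K+1)$. ∎

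The rounding error is $2/K$ times the value plus the payment of the *original* offer. For a feasible lottery of value at most $N$, each of these sums to at most $N$ in expectation. This is the reason for the next lemma, which Appendix B.2 proves for both arrival models.

**Lemma 4.3.** *Fix a feasible lottery of value $W\ge1$, and let $\omega=W/T$. There are random variables $\delta_1,\dots,\delta_T\ge0$ with the following properties.*

1. *Each $\delta_t$ is a function of the first $t-1$ sellers, and $\mathbb E\sum_t\delta_t\le5W^{2/3}$.*
2. *For every guess $N\ge W$, inequality (1) holds at seller $t$ with these $\omega$ and $\delta_t$, and with the expert weights induced by the lottery.*

It matters that the $\delta_t$ do not depend on $N$, since our guess will be random.

## 5 Results for Buying and Selling

### 5.1 Dynamic Procurement

**Mechanism 2 (unknown scale).** For $N=T,\ T/2,\ T/4,\dots$:

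1. Let $n_N=\lceil144R(N)T/N\rceil$. If $N<8L$, or fewer than $n_N$ sellers remain, halt.
2. *Test $N$* on the next $n_N$ sellers. Post the price $4B/N$ until the value gained in this test reaches $18R(N)$, and then pass on the rest of these sellers.
3. If the value reached $18R(N)$, the test *succeeds*. In that case run Mechanism 1 with guess $N$ and the prices of Section 4.3 on all remaining sellers, and halt.

**Theorem 5.1.** *In both arrival models, and for both kinds of policy class, Mechanism 2 never spends more than $B$. Its expected value is at least*
$$\mathrm{OPT}-731\,L^{1/3}\,\mathrm{OPT}^{2/3}.$$

We have not tried to optimize the constant.

*Proof.* **Budget.** The test of $N$ spends at most
$$\frac{4B}N\big(18R(N)+1\big)\le\frac{76R(N)B}N\le\frac{n_NB}T .$$
Mechanism 1, run on $n$ sellers, spends at most $n\beta\cdot B/N=nB/T$. The total is at most $B$.

Now fix a feasible lottery of value $W$. It suffices to prove the bound with $W$ in place of $\mathrm{OPT}$. We may assume $W\ge725^3L$, since otherwise $W\le725R(W)$. Let $N^*$ be the smallest number of the form $T/2^i$ that is at least $W$. Then $W\le N^*<2W$.

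**The tests are short.** Since $T(L/N)^{1/3}\ge1$, we have $n_N\le145\,T(L/N)^{1/3}$. Summing a geometric series gives
$$\sum_{N\ge N^*}n_N\ \le\ 725\,T(L/W)^{1/3}\ \le\ T. \tag{2}$$
So $N^*$ is tested unless a larger guess succeeds first.

**Some guess $N\ge N^*$ is likely to succeed.** Let $p=4B/N^*$. Offers above $p$ contribute at most $B/p$ to the value of the lottery. By monotonicity, the other offers contribute at most $T\,\mathbb E_{\mathcal D}s(p)$. Hence
$$T\,\mathbb E_{\mathcal D}s(p)\ge W-N^*/4\ge N^*/4 .$$
The block of positions reserved for testing $N^*$ is deterministic. Let $S$ be the sum of $s_t(p)$ over this block. Its mean $M$ is at least $36R(N^*)$. Its variance is at most $M$, whether sampling is with or without replacement.

Let $A$ be the event that some guess $N\ge N^*$ succeeds. If $A$ fails, then $S<18R(N^*)\le M/2$. By Chebyshev's inequality,
$$\Pr[A^c]\le\frac4M\le\frac1{9R(W)}. \tag{3}$$

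**A successful test covers its own regret.** Condition on the history up to the end of a successful test of some $N\ge N^*$, and let $t_0$ be the last round of that test. The test gained at least $18R(N)$. By Theorem 4.1 and Lemma 4.3, the later rounds have conditional expected value at least
$$(T-t_0)\frac WT-\mathbb E\Big[\sum_{t>t_0}\delta_t\ \Big|\ \mathcal F_{t_0+1}\Big]-18R(N).$$
The two terms $18R(N)$ cancel. By (2), $(T-t_0)W/T\ge W-725R(W)$. Values and the $\delta_t$ are nonnegative, so by (3) the overall expected value is at least
$$\Pr[A]\big(W-725R(W)\big)-5W^{2/3}\ \ge\ W-730R(W)-\frac{W}{9R(W)}\ \ge\ W-731R(W).\qquad∎$$

Main Result 1's upper bound is the typed case with $m=1$. The proof applies to every $W\le\mathrm{OPT}$, since lotteries can be scaled down. So the theorem also holds with $\mathrm{OPT}$ replaced by the value of the optimal dynamic policy.

### 5.2 Dynamic Pricing with Limited Supply

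Now suppose the mechanism has a stock $k\le T$ to sell. A buyer is a pair $(x,d)$ with $d:[0,1]\to[0,1]$ nonincreasing. Posting $p\in[0,1]$ earns $p\,d(p)$ and uses $d(p)$ units of stock. Policies take values in $[0,1]$. Let $\mathrm{OPT}$ be the supremum of the expected revenues of lotteries that use at most $k$ units in expectation.

**Theorem 5.2.** *In both arrival models, and for both kinds of policy class, there is a mechanism that never exceeds its stock and has expected revenue at least $\mathrm{OPT}-24L^{1/3}k^{2/3}$.*

The mechanism is Mechanism 1 with $N=k$ and a uniform price grid. The proof is in Appendix B.3. Without contexts, the bound matches the $\Omega(k^{2/3})$ lower bound of [6] up to a constant factor.

## 6 Lower Bounds for Procurement

The rate in Theorem 5.1 is optimal at every scale, even for a mechanism that is told the scale.

**Theorem 6.1.** *There are absolute constants $c,N_0>0$ with the following property. Let $B>0$ and $\max\{N_0,m\}\le N\le T/2$. For every mechanism, there is an i.i.d. instance with $m$ types and unit-supply sellers such that:*

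1. *all costs lie in $[0,3B/N]$;*
2. *$3N/4\le\mathrm{OPT}\le N$;*
3. *the mechanism's expected value is at least $c\,m^{1/3}N^{2/3}$ below that of the optimal dynamic policy.*

*This holds even if the mechanism only has to meet the budget in expectation.*

*Proof idea.* We choose a supply curve on which about $K\approx(N/m)^{1/3}$ prices have the same Lagrangian gain. For each type, we raise the acceptance probability at one hidden price by a factor $1+\Theta(1/K)$. An informed buyer uses this price half of the time and balances her budget with the two extreme prices. A learner sees only about $N/m$ acceptances per type, which is too few to find it. The proof is in Appendix C.

Taking $N=T/2$ and $B\le T/6$ puts all costs in $[0,1]$. This gives the minimax rate $\Theta(T^{2/3})$ stated in the introduction.

The informed buyer in the proof uses a finite class with $1+\ln|\Pi|=O(m\log N)$. So for finite classes, Theorem 5.1 cannot in general be improved by more than a factor $O(\log^{1/3}\mathrm{OPT})$.

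## 7 Discussion and Conclusion

### 7.1 The Model

The argument uses two facts about posted prices. Supply is monotone in the price, and the ratio of payment to value is known when the offer is made. The first fact justifies rounding, and the second lets us cancel offers with negative gain. Our proof does not cover the case in which the buyer pays per item and learns the item's value only afterwards.

In the typed case, each round requires a single concave maximization over $K\le\lceil T^{1/3}\rceil$ prices. In the finite case, the time per round is linear in $|\Pi|$.

### 7.2 Conclusions and Directions

Not knowing the supply curve costs a budgeted buyer a $\Theta(\mathrm{OPT}^{-1/3})$ fraction of her purchases in the worst case, whatever the budget and the horizon. For general finite classes, a factor $\log^{1/3}\mathrm{OPT}$ remains between our bounds. It would also be useful to obtain the same guarantee with few calls to an optimization oracle for $\Pi$, in the spirit of [3].

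# Appendix

## A Tools from Online Learning

**Proof of Lemma 3.1.** For a given round, write $P=P_t(J_t)$, $q=q_t(J_t)$, $g=g_t(J_t)$ and $\hat g=g/q$. In each case we find a potential whose increase in this round is at most $\frac{K+1}{K-1}g$, and whose total increase is at least $\sum_t\hat g_t(e(x_t))-4K^2L$. The lemma follows, because $1-\frac2K\le\frac{K-1}{K+1}\le1$.

*Finite case.* Use the potential
$$\frac1\eta\ln\sum_e\exp\Big(\eta\sum_t\hat g_t(e(x_t))\Big).$$
Its total increase is at least $\sum_t\hat g_t(e(x_t))-K^2\ln|\Pi|$. We have $\eta\hat g\le1$ and $P\hat g\le K/(K-1)$. Using $e^z\le1+z+z^2$ for $z\le1$, the increase in one round is
$$\frac1\eta\ln\big(1-P+Pe^{\eta\hat g}\big)\le\hat g\,(P+\eta P\hat g)\le\hat g\Big(P+\frac1{K(K-1)}\Big)=\frac K{K-1}\,g .$$

*Typed case.* For $G\in\mathbb R^K$, let
$$\Phi(G)=\max_Q\Big\{\langle Q,G\rangle+\frac2\eta\sum_j\sqrt{Q(j)}\Big\},$$
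where $Q$ ranges over the simplex. The potential is the sum over types of $\Phi(G)$, with $G$ the cumulative estimate vector of that type. We have $\Phi(G)\ge\max_jG(j)$ and $\Phi(0)=2\sqrt K/\eta=4K^2$. This gives the bound on the total increase.

Let $G$ be the vector of type $x_t$ before round $t$. Its maximizer $P_t$ is interior, so $G(j)+1/(\eta\sqrt{P_t(j)})$ does not depend on $j$. Hence, for every $Q$ in the simplex,
$$\langle Q,G\rangle+\frac2\eta\sum_j\sqrt{Q(j)}=\Phi(G)-\frac1\eta\sum_j\frac{\big(\sqrt{Q(j)}-\sqrt{P_t(j)}\big)^2}{\sqrt{P_t(j)}} .$$
Keep only the term $j=J_t$ in the last sum, and write $Q(J_t)=(1+z)^2P$. Then
$$\Phi(G+\hat g_t)-\Phi(G)\le\sup_{z\in\mathbb R}\Big\{(1+z)^2P\hat g-\frac{z^2\sqrt P}\eta\Big\}.$$
Since $q\ge P/2+K^{-2}\ge\sqrt{2P}/K$, we have $\eta\sqrt P\,\hat g\le1/2$. So the supremum equals
$$P\hat g+\frac{P^2\hat g^2}{\sqrt P/\eta-P\hat g}\ \le\ P\hat g+2\eta P^{3/2}\hat g^2 .$$
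Finally, $P\hat g\le2$ and $4\eta\sqrt P=2\sqrt{P/K^3}\le P/K+K^{-2}$. The increase is therefore at most
$$\hat g\big((1+1/K)P+K^{-2}\big)\le\frac{K+1}{K-1}\,g .\qquad∎$$

## B Regret Minimization at a Known Scale

### B.1 Proof of Theorem 4.1

Let $\kappa=(N/L)^{1/3}\ge2$. Then $\kappa\le K\le\frac32\kappa$ and $R(N)=\kappa^2L$. Consequently,
$$\frac NK\le R(N),\qquad4K^2L\le9R(N),\qquad K\le R(N),\qquad\sqrt{2KN}\le2R(N). \tag{4}$$

Let $\tau\le n$ be the number of rounds completed before stopping. The event $\{t\le\tau\}$ and the multiplier $\mu_t$ are $\mathcal F_t$-measurable. On this event, given $\mathcal F_t$, $x_t$ and $r_t$, the estimate $\hat g_t(j)$ has mean $g_t^{\mu_t}(j)$.

The estimates are nonnegative and $\sum_ew_e\le1$. So Lemma 3.1, applied at time $\tau$, remains true with $\hat g_t(e(x_t))$ replaced by $\sum_ew_e\hat g_t(e(x_t))$. Take expectations, and use (1) and $\omega\le\beta$:
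$$
\begin{aligned}
\mathbb E\sum_{t\le\tau}(v_t-\mu_ty_t)&\ge\Big(1-\frac2K\Big)\mathbb E\sum_{t\le\tau}\Big(\omega-\delta_t-\mu_t\beta-\frac{4\beta}K\Big)-4K^2L\\
&\ge\mathbb E\sum_{t\le\tau}(\omega-\mu_t\beta)-\mathbb E\sum_{t\le n}\delta_t-\frac{6N}K-4K^2L .
\end{aligned}\tag{5}
$$

Next, $0\le y_t\le K$, $\sum_{t\le\tau}y_t\le n\beta\le N$ and $\beta\le1$. Thus
$$\sum_{t\le\tau}(y_t-\beta)^2\le KN+N\le2KN .$$
If $\tau<n$, the stopping rule gives $\sum_{t\le\tau}(y_t-\beta)>(n-\tau)\beta-K$. Whether or not $\tau<n$, Lemma 3.2 therefore yields
$$\sum_{t\le\tau}\mu_t(y_t-\beta)\ \ge\ (n-\tau)\omega-K-\sqrt{2KN}. \tag{6}$$

Add the expectation of (6) to (5). The terms involving $\mu_t$ cancel, leaving
$$\mathbb E\sum_{t\le\tau}v_t\ \ge\ n\omega-\mathbb E\sum_{t\le n}\delta_t-\frac{6N}K-4K^2L-K-\sqrt{2KN}.$$
By (4), the last four terms total at most $18R(N)$. ∎

### B.2 Proof of Lemma 4.3

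We use one sampling fact. Let $h$ be a bounded function of an arrival, and let $\bar h_t=\mathbb E[h(x_t,s_t)\mid\mathcal F_t]$. In the i.i.d. model, $\bar h_t=\mathbb E_{\mathcal D}h$. In the random-order model, $\bar h_t$ is the average of $h$ over the last $T-t+1$ arrivals. It then has mean $\mathbb E_{\mathcal D}h$ and variance at most $\mathbb E_{\mathcal D}[h^2]/(T-t+1)$. In both models $\bar h_t$ is a function of the first $t-1$ arrivals, and
$$\sum_{t\le T}\mathbb E\,\big|\bar h_t-\mathbb E_{\mathcal D}h\big|\ \le\ 2\sqrt{T\,\mathbb E_{\mathcal D}[h^2]}. \tag{7}$$

Let $w$ be the lottery and let $\bar p=B/W^{2/3}$. For a seller $(x,s)$, define
$$a=\sum_{\pi:\,\pi(x)\le\bar p}w_\pi\,s(\pi(x)),\qquad b=\frac WB\sum_{\pi:\,\pi(x)\le\bar p}w_\pi\,\pi(x)s(\pi(x)).$$
Then $0\le a\le1$ and $0\le b\le W^{1/3}$. By feasibility, $\mathbb E_{\mathcal D}b\le\omega$. Offers above $\bar p$ contribute at most $B/\bar p=W^{2/3}$ to the value of the lottery, so
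$$\omega-W^{2/3}/T\le\mathbb E_{\mathcal D}a\le\omega .$$
Define
$$M_t=\max\{\omega,\bar a_t,\bar b_t\},\qquad\theta_t=\omega/M_t\in(0,1],\qquad\delta_t=\omega-\theta_t\bar a_t\ge0 .$$

*Property 1.* We have $\delta_t=\theta_t(M_t-\bar a_t)$. Checking each of the three possible values of $M_t$ gives
$$\delta_t\le(\omega-\bar a_t)_++(\bar b_t-\omega)_+\le\frac{W^{2/3}}T+|\bar a_t-\mathbb E_{\mathcal D}a|+|\bar b_t-\mathbb E_{\mathcal D}b| .$$
Also $\mathbb E_{\mathcal D}[a^2]\le\omega$ and $\mathbb E_{\mathcal D}[b^2]\le W^{1/3}\omega$. By (7),
$$\mathbb E\sum_t\delta_t\le W^{2/3}+2W^{1/2}+2W^{2/3}\le5W^{2/3}.$$

*Property 2.* Fix $N\ge W$, and let $\Gamma_t$ be the left side of (1). Clipped gains are nonnegative, so we may discard the policies with $\pi(x_t)>\bar p$. To each remaining policy, apply Lemma 4.2 with $f(u)=s_t(uB/N)$ and $u=\pi(x_t)N/B$. This gives
$$\Gamma_t\ \ge\ \bar a_t-\mu\frac NW\bar b_t-\frac2K\Big(\bar a_t+\frac NW\bar b_t\Big).$$
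Since $\Gamma_t\ge0$, we have $\Gamma_t\ge\theta_t\Gamma_t$. Moreover, $\theta_t\bar a_t\le\omega\le\beta$ and $\frac NW\theta_t\bar b_t\le\frac NW\omega=\beta$. Therefore
$$\Gamma_t\ \ge\ \theta_t\bar a_t-\mu\beta-\frac{4\beta}K\ =\ \omega-\delta_t-\mu\beta-\frac{4\beta}K .\qquad∎$$

### B.3 Proof of Theorem 5.2

If $k<8L$, then $\mathrm{OPT}\le k\le2R(k)$ and there is nothing to prove. Otherwise run Mechanism 1 with $N=k$ and $n=T$, where arm $j$ posts the price $j/K$. Write $d^{(t)}$ for the demand function of buyer $t$, and take
$$r_t(j)=\frac jK\,d^{(t)}(j/K),\qquad u_j=\frac Kj\le K .$$
The cost $u_jr_t(j)$ is exactly the stock used, and $g_t^\mu(j)=(j/K-\mu)_+\,d^{(t)}(j/K)$.

Turn policies into experts by rounding each price $p$ down to the grid, using arm $1$ when $p<1/K$. By monotonicity of demand, the resulting arm $j$ satisfies
$$g_t^\mu(j)\ge(p-\mu-1/K)\,d^{(t)}(p).$$
For $p<1/K$ this holds because the right side is at most zero.

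Fix a feasible lottery $w$. For a buyer $(x,d)$, let
$$a=\sum_\pi w_\pi\pi(x)d(\pi(x)),\qquad b=\sum_\pi w_\pi d(\pi(x)).$$
Then $0\le a\le b\le1$, and $\omega:=\mathbb E_{\mathcal D}a\le\mathbb E_{\mathcal D}b\le\beta$. The left side of (1) is at least $\bar a_t-(\mu+1/K)\bar b_t$. So (1) holds with
$$\delta_t=|\bar a_t-\mathbb E_{\mathcal D}a|+2|\bar b_t-\mathbb E_{\mathcal D}b| .$$
By (7), $\mathbb E\sum_t\delta_t\le6\sqrt k\le6R(k)$. Theorem 4.1 gives expected revenue at least $T\omega-24R(k)$. Take the supremum over feasible lotteries. ∎

## C Lower Bound

**Proof of Theorem 6.1.** Measure money in units of $4B/(5N)$, so that the budget is $5N/4$. Set
$$\rho=\frac NT\le\frac12,\qquad K=\lceil8(N/m)^{1/3}\rceil\le9(N/m)^{1/3},\qquad\varepsilon=\frac1{4K}.$$
Let $c_j=1+j/(K+1)$ for $0\le j\le K+1$, and let $I_j=[c_j,c_{j+1})$ for $0\le j\le K$.

**The instances.** Define a cost distribution function by
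$$F_\perp(p)=\begin{cases}0&p<1,\\ \rho/(3-c_j)&p\in I_j,\\ \rho&2\le p<3,\\ 1&p\ge3.\end{cases}$$
For $\sigma\in[K]$, let $F_\sigma$ equal $(1+\varepsilon)F_\perp$ on $I_\sigma$ and $F_\perp$ elsewhere. Each $F_\sigma$ is nondecreasing, since
$$\frac{3-c_j}{3-c_{j+1}}\ge1+\frac1{2(K+1)}\ge1+\varepsilon .$$
Types are uniform on $[m]$, and a seller of type $i$ has cost distribution $F_{\sigma_i}$. All costs are at most $3$ units, which is less than $3B/N$.

For every $p\ge0$,
$$(1-p/3)F_\sigma(p)\le\frac\rho3\big(1+\varepsilon\mathbf 1[p\in I_\sigma]\big), \tag{8}$$
with equality at $p\in\{1,c_\sigma,2\}$.

Let $Z$ be the number of rounds in which a seller of some type $i$ is offered a price in $I_{\sigma_i}$. Sum (8) over the rounds and add one third of the expected spending. Any mechanism that meets the budget in expectation thus has expected value at most
$$\frac N3+\frac{\varepsilon\rho}3\mathbb EZ+\frac{5N}{12}=\frac{3N}4+\frac{\varepsilon\rho}3\mathbb EZ. \tag{9}$$
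The same calculation for lotteries gives $\mathrm{OPT}\le3N/4+\varepsilon N/3\le N$.

**An informed buyer.** The expected payments at the prices $1$ and $2$ are $\rho/2$ and $2\rho$. The expected payment at $c_{\sigma_i}$ lies between them. To a seller of type $i$, offer $c_{\sigma_i}$ with probability $1/2$. Otherwise offer $1$ or $2$, with probabilities chosen so that the overall expected payment is $5\rho/4$.

This is a feasible lottery. By equality in (8), its value is $3N/4+\varepsilon N/6$. In particular, $\mathrm{OPT}\ge3N/4$.

To respect the hard budget, run the lottery independently in each round and stop when fewer than $2$ units remain. Without stopping, the total payment $Y$ would have mean $5N/4$ and variance at most $5N/2$. Each purchase costs at least $1$, so stopping loses at most $(Y-5N/4+2)_+$ purchases. In expectation this is at most $2+\sqrt{5N/2}\le4\sqrt N$. Hence the optimal dynamic policy has value at least
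$$\frac{3N}4+\frac{\varepsilon N}6-4\sqrt N. \tag{10}$$

**An uninformed buyer.** Draw $\sigma_1,\dots,\sigma_m$ independently and uniformly from $[K]$. Fix a type $i$. Condition on the other indices $\sigma_{i'}$ and on the whole sequence of types, and let $T_i$ be the number of sellers of type $i$.

Let $Z_{ij}\le T_i$ count the offers in $I_j$ made to type $i$. Write $\mathbb P_j$ and $\mathbb P_\perp$ for the laws of the transcript when type $i$ has distribution $F_j$ and $F_\perp$, respectively.

These two laws differ only in the responses to the offers counted by $Z_{ij}$. Such an offer is accepted with probability $f$ under $\mathbb P_\perp$ and $(1+\varepsilon)f$ under $\mathbb P_j$, where $(1+\varepsilon)f\le\rho\le1/2$. The relative entropy between these two Bernoulli distributions is at most
$$\frac{\varepsilon^2f^2}{(1+\varepsilon)f\,\big(1-(1+\varepsilon)f\big)}\le2\varepsilon^2\rho .$$
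By the chain rule, $\mathrm{KL}(\mathbb P_\perp\Vert\mathbb P_j)\le2\varepsilon^2\rho\,\mathbb E_\perp Z_{ij}$. Pinsker's inequality then gives
$$\mathbb E_jZ_{ij}\le\mathbb E_\perp Z_{ij}+\varepsilon T_i\sqrt{\rho\,\mathbb E_\perp Z_{ij}} .$$
Average over $j$, using $\sum_jZ_{ij}\le T_i$ and concavity of the square root:
$$\frac1K\sum_{j=1}^K\mathbb E_jZ_{ij}\le\frac{T_i}K+\varepsilon T_i^{3/2}\sqrt{\rho/K}.$$

Since $T_i$ is binomial with mean $T/m\ge1$, we have $\mathbb ET_i^{3/2}\le(\mathbb ET_i^2)^{3/4}\le2(T/m)^{3/2}$. Remove the conditioning and sum over $i$:
$$\mathbb EZ\le\frac TK+2\varepsilon T\sqrt{\frac N{mK}}=\frac TK+\frac T2\sqrt{\frac N{mK^3}}\le\frac T4 .$$

So $\mathbb EZ\le T/4$ for some fixed $\sigma_1,\dots,\sigma_m$. On that instance, (9) and (10) show that the regret is at least
$$\frac{\varepsilon N}{12}-4\sqrt N\ \ge\ \frac{m^{1/3}N^{2/3}}{432}-4\sqrt N .$$
This is at least $m^{1/3}N^{2/3}/864$ once $N$ exceeds an absolute constant. ∎
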